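\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{note}{Note}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Markovian bridges: A necessary and sufficient condition for weak continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaumont and Uribe Bravo stated that every Feller process with continuous transition densities has weakly continuous bridges. Their proof is known to contain an error. We show that the statement itself is false, even for continuous paths, and we determine exactly when its conclusion holds. The condition is local at the endpoint, does not depend on the starting point or the length, and needs neither duality nor the Feller property. For jointly continuous densities, and either continuous paths or a compact state space, it reduces to the density being an approximate identity in its backward variable. Joint continuity alone is shown to give the conclusion in a quasi-everywhere form.
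\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
We ask when a Markov process, started at $x$ and conditioned to be near $y$ at time $t$, has a limit in law as the target shrinks to $y$. For Brownian motion the limit is the Brownian bridge, but a small modification destroys it. Run Brownian motion on the two-dimensional torus and send it back to $0$ at the times of a Poisson process. This Feller process has a strictly positive and jointly continuous transition density with respect to its invariant law. However, the likeliest way of being very close to $0$ at time $t$ is to have been reset an instant earlier. The conditioned process ignores its target until the last moment and then jumps, so its laws are not tight.

Kallenberg \cite{Ka} constructed weakly continuous bridges for L\'evy processes with integrable characteristic functions. Fitzsimmons, Pitman and Yor \cite{FPY} constructed bridges for Markov processes that have a dual. Chaumont and Uribe Bravo \cite[Theorem 1]{CU} stated that duality is not needed: for a Feller process whose densities are continuous and satisfy the Chapman--Kolmogorov equations, the laws conditioned on shrinking balls should converge to a weakly continuous family of bridges.

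Their tightness argument uses $\|P_h-\mathrm{Id}\|\to0$, which holds only for bounded generators. That the proof has an error is recorded by Uribe Bravo \cite[Note added in proof]{UB}, who observes that the statement holds if there is a Feller dual, and by Lupu \cite[Proposition 2.5]{Lu}, who gives a proof for one-dimensional diffusions. \c Cetin and Danilova \cite{CD} construct the bridge of a diffusion in $\RR^d$ to a given endpoint without duality. They assume that the marginals of the $h$-transform concentrate at the endpoint, and that the transition or potential density obeys an off-diagonal bound. All these conditions are sufficient ones. As far as we know, it had not been decided whether the general statement is true.

We give counterexamples, replace the statement by an equivalence, and show what remains true when the equivalent condition fails.

\subsection{Statement of the results}
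Let $S$ be a locally compact metric space with a countable base, and let $B_\delta(y)$ denote its balls. The spaces $D_t$ and $D_\infty$ of c\`adl\`ag paths on $[0,t]$ and $[0,\infty)$ carry the Skorohod topology. We write $X$ for the canonical process, $X^s$ for the path stopped at $s$, and
\[
\F_s=\sigma(X_r:r\le s),\qquad \F^s=\sigma(X_r:r\ge s).
\]
A law on $D_t$ is viewed as a law on $D_\infty$ by stopping at $t$.

Let $(\PP_x)_{x\in S}$ be a time-homogeneous Markov family on $D_\infty$, with $\PP_x(X_0=x)=1$ and semigroup $(P_s)$. The Feller property is not assumed unless stated. Suppose that $P_s(x,dy)=p_s(x,y)\mu(dy)$ for $s>0$, with $\mu$ $\sigma$-finite and $p$ finite and Borel. We work under either of two hypotheses.
\begin{itemize}
\item[(Hs)] $p_s(x,y)$ is separately continuous in $s$ and in $y$, and for all $x,y$ and $0<s<t$,
\begin{equation}\label{CK}
p_t(x,y)=\int p_{t-s}(x,z)\,p_s(z,y)\,\mu(dz).
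\end{equation}
\item[(Hj)] $p_s(x,y)$ is jointly continuous in $(s,x,y)$.
\end{itemize}
The first consists of (H1)--(H3) of \cite{CU}, for all starting points and times. The second does not include \eqref{CK}.

A point $y$ is \emph{reachable} if $p_t(x,y)>0$ for some $x$ and $t$. The notation $A\to y$ means that $A$ ranges over the Borel subsets of $B_\delta(y)$ with $0<\mu(A)<\infty$, and that $\delta\to0$. We write $\PP^t_{x,A}$ for the law of $(X_s)_{s\le t}$ under $\PP_x(\,\cdot\mid X_t\in A)$. For compact $U$, put
\[
\mu^U_h(A)=\int_U\PP_z\big(X_s\in U\text{ for all }s\le h,\ X_h\in A\big)\,\mu(dz).
\]

\begin{definition}
A point $y$ is \emph{admissible} if, for every compact neighborhood $U$ of $y$,
\begin{equation}\tag{A}\label{A}
\liminf_{h\to0}\ \liminf_{A\to y}\ \frac{\mu^U_h(A)}{\mu(A)}\ \ge 1.
\end{equation}
\end{definition}

In words, the mass of $\mu$ near $y$ is accounted for by mass that was near $y$ shortly before and has stayed there. It is enough to check small $U$. Admissibility therefore depends only on $\mu$ near $y$ and on the process killed on leaving an arbitrarily small neighborhood of $y$.

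\begin{theorem}\label{main}
Assume \textup{(Hs)} or \textup{(Hj)}, and let $y$ be reachable. The following are equivalent.
\begin{enumerate}
\item $y$ is admissible.
\item Whenever $p_t(x,y)>0$, the laws $\PP^t_{x,A}$ converge weakly on $D_t$ as $A\to y$.
\item There are $x,t$ such that $(s,w)\mapsto p_s(x,w)$ is positive and continuous at $(t,y)$, and $(\PP^t_{x,A_n})$ is tight on $D_t$ for every sequence $A_n\to y$.
\end{enumerate}
In this case the limit $\PP^t_{x,y}$ satisfies $X_{t-}=X_t=y$ almost surely, and
\begin{equation}\label{LAC}
\frac{d\PP^t_{x,y}|_{\F_r}}{d\PP_x|_{\F_r}}=\frac{p_{t-r}(X_r,y)}{p_t(x,y)},\qquad r<t.
\end{equation}
Let $O$ be an open set of admissible points on which $p_t(x,\cdot)>0$. Then $y\mapsto\PP^t_{x,y}$ is weakly continuous on $O$, and for $H\in b\F_t$ and bounded Borel $f$ vanishing off $O$,
\begin{equation}\label{dis}
\EE_x\big(Hf(X_t)\big)=\int_O\EE^t_{x,y}(H)\,f(y)\,p_t(x,y)\,\mu(dy).
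\end{equation}
\end{theorem}

Conversely, if some weakly continuous family satisfies \eqref{dis}, then $\PP^t_{x,A}$ is an average of its members over $A$, and so converges as $A\to y\in O$. Hence \emph{the conclusion of \textup{\cite[Theorem 1]{CU}} holds for all $x$ and $t$ if and only if every reachable point is admissible.}

\begin{corollary}\label{joint}
Assume \textup{(Hj)} and the Feller property. Then $\PP^t_{x,y}$ is weakly continuous on $D_\infty$ as a function of $(x,t,y)$, on the set where $y$ is admissible and $p_t(x,y)>0$.
\end{corollary}

We next look for a criterion involving only the density. Consider the condition
\begin{equation}\tag{D}\label{D}
\liminf_{s\to0}\int_Vp_s(z,y)\,\mu(dz)\ge1\quad\text{for every neighborhood $V$ of $y$.}
\end{equation}
The integral is over the backward variable, and no uniformity in $y$ is required.

\begin{definition}
A compact set $K$ \emph{shields} $y$ if there are a compact neighborhood $U\subset K$ of $y$ and $C<\infty$ such that, for all $z\in S$ and Borel $f\ge0$,
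\begin{equation}\label{J}
\EE_z\sum_{s>0}f(s,X_s)\mathbf 1_{\{X_{s-}\notin K,\ X_s\in U\}}\le C\int_0^\infty\!\!\int_Uf(s,w)\,\mu(dw)\,ds.
\end{equation}
\end{definition}

If the paths are continuous, every compact neighborhood of $y$ shields $y$. If $S$ is compact, $S$ shields every point. For a process with jump rates $N(z,dw)$, it suffices that $N(z,dw)\le C\mu(dw)$ on $U$ for all $z\notin K$.

\begin{theorem}\label{pointwise}
Assume \textup{(Hj)}.
\begin{enumerate}
\item If $p_t(x,y)>0$ and $(\PP^t_{x,A_n})$ is tight on $D_t$ for one sequence $A_n\to y$, then \eqref{D} holds at $y$.
\item If $K$ shields $y$ and \eqref{D} holds at every point of $K$, then $y$ is admissible.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{pointwise} immediately give the following.

\begin{corollary}\label{diffusions}
Assume \textup{(Hj)}, and let $O$ be an open set on which $p_t(x,\cdot)>0$. Suppose that the paths are continuous, or that $O=S$ and every point is shielded by some compact set. The following are equivalent.
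\begin{enumerate}
\item $\PP^t_{x,B_\delta(y)}$ converges weakly on $D_t$ as $\delta\to0$, for every $y\in O$.
\item There is a weakly continuous family of laws on $D_t$ satisfying \eqref{dis}.
\item Condition \eqref{D} holds at every point of $O$.
\end{enumerate}
\end{corollary}

Under (Hj), condition \eqref{D} amounts to \eqref{CK} together with the concentration hypothesis of \cite{CD}. For jointly continuous densities, Corollary \ref{diffusions} thus removes the off-diagonal bounds of \cite{CD}, adds weak continuity, and provides a converse.

The next result refutes \cite[Theorem 1]{CU}. Its last part shows that shielding cannot be dropped from Theorem \ref{pointwise}, so \eqref{D} cannot replace \eqref{A} in general.

\begin{theorem}\label{counter}
In each of the following cases there are a Feller family satisfying both \textup{(Hs)} and \textup{(Hj)}, and points $x,y$ with $p_t(x,y)>0$ for all $t>0$, having the stated properties.
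\begin{enumerate}
\item $S$ is a torus, $\mu$ is an invariant probability, $p>0$, and no sequence $(\PP^t_{x,A_n})$ with $A_n\to y$ is tight on $D_t$.
\item $S$ is a closed subset of the plane, the paths are continuous, and no such sequence is tight on $D_t$ or on $D_\infty$.
\item Condition \eqref{D} holds everywhere and $\PP_x(X_t=y)>0$, but $y$ is not admissible.
\end{enumerate}
\end{theorem}

By the last part, one cannot even expect almost every endpoint to be admissible. Nevertheless a Lusin-type theorem always holds. Fix $x$ and let $\mathscr P=\{(s,w):p_s(x,w)>0\}$.

\begin{definition}
A \emph{pre-bridge} to $(s,w)\in\mathscr P$ is a law $\QQ^s_w$ on $D_\infty$ that satisfies \eqref{LAC}, with $(s,w)$ in place of $(t,y)$, and under which $X_u=w$ for all $u\ge s$. There is at most one. It is \emph{pinned} if $X_{s-}=w$ almost surely.
\end{definition}

\begin{theorem}\label{quasi}
Assume only \textup{(Hj)}.
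\begin{enumerate}
\item For all $T,\eps>0$ there is a relatively closed set $F\subset\mathscr P$ on which $\QQ^s_w$ exists and is weakly continuous in $(s,w)$, and such that
\[
\PP_x\big((s,X_s)\text{ or }(s,X_{s-})\text{ lies in }\mathscr P\setminus F\text{ for some }s\in(0,T)\big)\le\eps.
\]
\item $\PP_x$-almost surely, for every $s>0$ with $(s,X_{s-})\in\mathscr P$, the pre-bridge to $(s,X_{s-})$ exists and is pinned.
\end{enumerate}
\end{theorem}

Section \ref{sec:ex} contains examples, including those of Theorem \ref{counter}. Theorem \ref{main} and Corollary \ref{joint} are proved in Section \ref{sec:main}, Theorem \ref{pointwise} in Section \ref{sec:pointwise}, and Theorem \ref{quasi} in Section \ref{sec:quasi}. Heat kernel estimates for one of the examples are left to the Appendix.

\section{Examples and counterexamples}\label{sec:ex}

\subsection{Admissible endpoints}
Suppose that $(P_s)$ is in duality, with respect to $\mu$, with the semigroup of a possibly killed Feller family $(\widehat\PP_w)$. Applying duality along the dyadic subdivisions of $[0,h]$ gives
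\[
\mu^U_h(A)=\int_A\widehat\PP_w(X_s\in U\text{ for all }s\le h)\,\mu(dw).
\]
The integrand tends to $1$ as $h\to0$, uniformly for $w$ near $y$. So every point is admissible, and we recover the observation in \cite{UB}. This covers L\'evy processes and symmetric Feller processes. By locality, it is enough that the process and $\mu$ agree with such an example near $y$.

Suppose instead that $y$ is reachable and that, for each compact neighborhood $U$ of $y$, $\sup_{z\notin U}p_s(z,w)\to0$ as $(s,w)\to(0,y)$. Apply the Markov property at the first point of a grid in $[t-h,t)$ at which $X\notin U$, and refine the grid. For $A\subset U$ this gives
\[
\PP_x(X_s\notin U\text{ for some }s\in[t-h,t],\ X_t\in A)\le\mu(A)\sup_{s\le h,\ z\notin U,\ w\in A}p_s(z,w).
\]
Hence $y$ is admissible, by Lemma \ref{compare} and fact (F5) below.

In the next two examples, $p_s(z,w)$ is jointly continuous, and bounded in $z$ locally uniformly in $w$. Both sides of \eqref{CK} are then continuous in the last variable and agree almost everywhere, so (Hs) holds as well as (Hj).

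\subsection{Brownian motion with resetting}\label{reset}
We use the resetting mechanism of \cite{EM}. Let $k_s$ be the heat kernel on the two-dimensional torus $S$, and let Brownian motion jump to $0$ at rate one. This is a Feller process, and
\[
P_t(x,dw)=\Big(e^{-t}k_t(w-x)+\int_0^te^{-s}k_s(w)\,ds\Big)dw.
\]
Its invariant law is $\mu(dw)=G(w)\,dw$, where $G(w)=\int_0^\infty e^{-s}k_s(w)\,ds$. The function $G$ is positive and continuous off $0$, and tends to infinity at $0$. Hence $1/G$ is continuous and vanishes only at $0$. The density
\[
p_t(x,w)=1+\frac1{G(w)}\Big(e^{-t}k_t(w-x)-\int_t^\infty e^{-s}k_s(w)\,ds\Big)
\]
is therefore jointly continuous and strictly positive, with $p_t(x,0)=1$ for all $x$ and $t$. Now $\int_Vp_s(z,0)\mu(dz)=\mu(V)<1$ for small $V$, so \eqref{D} fails at $0$. Theorem \ref{pointwise}(1) gives Theorem \ref{counter}(1).

Here the pre-bridge to $(t,0)$ is the unconditioned process on $[0,t)$, followed by a jump to $0$. Since $X$ visits $0$, one cannot replace $X_{s-}$ by $X_s$ in Theorem \ref{quasi}(2).

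\subsection{A process with continuous paths}
We now replace the jump by a very fast continuous motion. Let $Y$ solve $dY=dW-Y^3ds$, where $W$ is a Brownian motion, and let $m$ be its invariant law, proportional to $e^{-a^4/2}da$. The following lemma is proved in the Appendix.

\begin{lemma}\label{aux}
$Y$ extends to a Feller process on $[-\infty,\infty]$ with continuous paths and a jointly continuous transition density $q_s(a,b)$ with respect to $m$. For some $c>0$,
\[
q_s(\infty,a)\le\frac1{m([a,\infty])}\quad(a<\infty,\ s>0),\qquad q_s(\infty,\infty)\ge c\,e^{c/s^2}\quad(s\text{ small}).
\]
\end{lemma}

Let $n_s$ be the centered Gaussian density of variance $s$. On the strip $\Sigma=\RR\times[-\infty,\infty]$, let $Z$ be the pair formed by a Brownian motion and an independent copy of $Y$. With respect to $\lambda=du\otimes m$, its transition density is
\[
k_s\big((u,a),(u',a')\big)=n_s(u'-u)\,q_s(a,a').
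\]
Put $o=(0,\infty)\in\Sigma$ and $E=\RR\times\{\infty\}$, the upper edge of the strip.

Form $S$ by attaching a half-line $I=\{v>0\}$ to $\Sigma$, with its end $v=0$ glued to $o$. This space is homeomorphic to a closed subset of the plane. From $\Sigma$, the process moves as $Z$. From $I$, it is a Brownian motion until its hitting time $\tau$ of $0$, and then continues as $Z$ started at $o$. The paths are continuous. The process is Feller, since $\tau\to0$ in probability as the starting point tends to $o$ and $\tau\to\infty$ as it tends to infinity. From $x\in I$, the density of $\tau$ is $\phi_t(x)=xn_t(x)/t$. Setting $\phi_t=0$ on $\Sigma$ makes $\phi$ continuous on $(0,\infty)\times S$.

Define
\[
G(w)=1+\int_0^1k_s(o,w)\,ds,\qquad w\in\Sigma.
\]
By Lemma \ref{aux} and dominated convergence, $G$ is finite and continuous off $E$. It is infinite on $E$, because $e^{c/s^2}e^{-u^2/2s}\to\infty$ as $s\to0$. Since $G$ is lower semicontinuous, $1/G$ is continuous on $\Sigma$ and vanishes exactly on $E$. Take $\mu=G\lambda$ on $\Sigma$ and $\mu(dv)=2v\,dv$ on $I$. This is a Radon measure with full support, and $\mu(E)=0$.

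Define measures on $[0,\infty)$ by
\[
\gamma_w(ds)=\frac{k_s(o,w)}{G(w)}\,ds\quad(w\in\Sigma\setminus E),\qquad\gamma_w=\delta_0\quad(w\in E).
\]
As $w$ tends to a point of $E$, we have $\gamma_w([0,1])=1-1/G(w)\to1$, while the mass of each compact subset of $(0,\infty)$ tends to $0$. Thus $w\mapsto\gamma_w$ is vaguely continuous on $\Sigma$. A transition density with respect to $\mu$ is
\[
p_t(x,w)=\begin{cases}
\big(n_t(x-w)-n_t(x+w)\big)/(2w),&x\in I,\ w\in I,\\
0,&x\in\Sigma,\ w\in I,\\
\int_{[0,t)}\phi_{t-s}(x)\,\gamma_w(ds),&x\in I,\ w\in\Sigma,\\
k_t(x,w)/G(w),&x\in\Sigma,\ w\in\Sigma.
\end{cases}
\]
In particular, $p_t(x,w)=\phi_t(x)$ for all $x\in S$ and $w\in E$.

We check joint continuity. The first line is the average of $-n_t'$ over $[x-w,x+w]$. It tends to $0$ as $x\to o$, and to $\phi_t(x)=p_t(x,o)$ as $w\to o$, jointly in the remaining variables. The third line equals
\[
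\int_{[0,t/2]}\phi_{t-s}(x)\,\gamma_w(ds)+\frac{\EE_x\big(k_{t-\tau}(o,w);\ \tau<t/2\big)}{G(w)}.
\]
Both terms are jointly continuous. As $x\to o$, the first tends to $0$ and the second to $k_t(o,w)/G(w)$, locally uniformly in $(t,w)$. This matches the fourth line and proves (Hj). The same formulas show that $p_t(x,w)$ is bounded in $x$, locally uniformly in $w$.

Take $x\in I$ and $y\in E\setminus\{o\}$. Then $p_t(x,y)=\phi_t(x)>0$, but $p_s(\cdot,y)$ vanishes on the neighborhood $\Sigma$ of $y$. So \eqref{D} fails, and no sequence $(\PP^t_{x,A_n})$ with $A_n\to y$ is tight on $D_t$. For laws on continuous paths, tightness on $D_\infty$ would imply tightness on $D_t$. This proves Theorem \ref{counter}(2).

\subsection{Excursions to infinity}
Let $S\subset\RR$ consist of $0$ and the points $1/n$, $2n$ and $2n+1$ for $n\ge2$. Consider the following chain.
\begin{itemize}
\item From $0$ it jumps to $2n$ at rate $n^{-2}$.
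\item It leaves $2n$ at rate $n$, for $1/n$ with probability $n^{-2}$ and for $2n+1$ otherwise.
\item From $1/n$ it jumps to $0$ at rate $n$, and $2n+1$ is absorbing.
\end{itemize}
Conditioning on the first jump shows that $P_t(1/n,\cdot)\to P_t(0,\cdot)$ in total variation, locally uniformly in $t>0$. From $2n$, the chain leaves $\{2n,2n+1\}$ with probability $n^{-2}$. Hence it is Feller, and $\PP_x(X_t=w)$ is continuous in $(t,x)$ for each $w$.

Let $\mu$ give mass $n^{-5}$ to $1/n$ and mass one to every other point. All points are atoms, so \eqref{CK} and \eqref{D} hold everywhere. Decomposing at the last visit to $0$ gives
\[
p_t(x,1/n)=\int_0^t\PP_x(X_{t-u}=0)\,n^2ue^{-nu}\,du+r_n(t,x),
\]
where $r_n$ comes from paths that have not visited $0$, and $0\le r_n(t,x)\le n^5(1+nt)e^{-nt}$. Therefore $p_t(x,1/n)\to p_t(x,0)$ locally uniformly in $(t,x)$, which gives (Hj).

Under $\PP^t_{0,\{1/n\}}$ the path visits $2n$, so these laws are not tight. By Theorem \ref{main}, the point $0$ is not admissible. This proves Theorem \ref{counter}(3), with $x=y=0$.

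\section{Convergence of the conditioned laws}\label{sec:main}

\subsection{Heuristics and preliminaries}
On $[0,r]$ with $r<t$, convergence follows from Scheff\'e's lemma, as in \cite{CU}, and the limit is the $h$-transform used in \cite{FPY}. What remains is to show that the conditioned path, read backwards from $t$, stays near $y$ for a while. Near $y$, the law of $X_{t-h}$ is almost a constant multiple of $\mu$. The constant cancels upon conditioning and leaves the ratio in \eqref{A}. In the language of time reversal \cite{CW}, the example of Section \ref{reset} fails because $0$ is a branching point of the reversed process.

Five elementary facts hold under either hypothesis.

(F1) \emph{$\mu$ has full support, and is finite near every reachable point.} The first claim follows from right continuity of paths at time $0$. The second holds because $p_t(x,\cdot)$ is integrable and bounded below near a point where it is positive.

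(F2) \emph{$X_{t-}=X_t$ almost surely, for each $t>0$.} Under an initial law equivalent to $\mu$ there are only countably many fixed times of discontinuity. Choose $u\in(0,t)$ outside them and apply the Markov property at $t-u$.

(F3) \emph{The right side of \eqref{CK} never exceeds the left.} Equality holds for almost every $y$, hence on a dense set, and Fatou's lemma applies.

(F4) \emph{$(s,w)\mapsto p_s(x,w)$ is lower semicontinuous.} Under (Hs), apply Fatou's lemma to $p_s(x,w)=\int p_{s-u}(x,z)p_u(z,w)\mu(dz)$ with $u$ fixed.

(F5) \emph{For fixed $x,y$, this function is continuous at $(t,y)$ for a dense set of $t$.} This is Baire's classical argument. For each $j$, the closed sets
\[
C_{j,k}=\{s>0:|p_s(x,w)-p_s(x,y)|\le1/j\text{ for all }w\in B_{1/k}(y)\},\qquad k\ge1,
\]
cover $(0,\infty)$. The union of their interiors is thus open and dense, and any $t$ lying in this union for every $j$ will do.

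\subsection{The proof}
For compact $U$ and $0<h<t$, let
\[
\Lambda^U_h=\{X_s\in U\text{ for all }s\in[t-h,t]\}.
\]

\begin{lemma}\label{compare}
Let $\nu$ be an initial law and let $\pi_s$ be a $\mu$-density of $X_s$ under $\PP_\nu$. Suppose that $\pi_t$ is continuous and positive at $y$. Consider the condition
\begin{equation}\tag{T}\label{T}
\lim_{h\to0}\ \liminf_{A\to y}\ \PP_\nu(\Lambda^U_h\mid X_t\in A)=1\quad\text{for every compact neighborhood $U$ of $y$.}
\end{equation}
If $(s,w)\mapsto\pi_s(w)$ is lower semicontinuous at $(t,y)$, then \eqref{A} implies \eqref{T}. If it is upper semicontinuous there, then \eqref{T} implies \eqref{A}. The same holds if $A$ is restricted to a given sequence in both conditions.
\end{lemma}

\begin{proof}
The Markov property at $t-h$ gives
\begin{equation}\label{sandwich}
\mu^U_h(A)\,\inf_U\pi_{t-h}\ \le\ \PP_\nu(\Lambda^U_h,\ X_t\in A)\ \le\ \mu^U_h(A)\,\sup_U\pi_{t-h}.
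\end{equation}
Also $\PP_\nu(X_t\in A)/\mu(A)\to\pi_t(y)$ as $A\to y$. Fix $\eta\in(0,1)$. In the first case, the infimum in \eqref{sandwich} is at least $(1-\eta)\pi_t(y)$ for small $U$ and $h$. So \eqref{A} makes the limit in \eqref{T} at least $1-\eta$ for small $U$. In the second case, the supremum is at most $(1+\eta)\pi_t(y)$ for small $U$ and $h$. So \eqref{T} makes the left side of \eqref{A} at least $1/(1+\eta)$ for small $U$. Both quantities increase with $U$, so these bounds hold for all $U$. Let $\eta\to0$.
\end{proof}

\begin{lemma}\label{tight}
If $p_t(x,y)>0$, $A_n\to y$ and $(\PP^t_{x,A_n})$ is tight on $D_t$, then \eqref{T} holds along $(A_n)$ for $\nu=\delta_x$.
\end{lemma}

\begin{proof}
On a compact subset of $D_t$, the oscillation over $[t-h,t)$ tends to zero uniformly as $h\to0$; see \cite[Theorem 12.3]{Bi}. By (F2), $X_{t-}=X_t\in A_n$ almost surely under $\PP^t_{x,A_n}$. The claim follows.
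\end{proof}

\begin{lemma}\label{autoCK}
Assume \textup{(Hj)} and let $y$ be reachable. If \eqref{A} holds along one sequence $A_n\to y$, then \eqref{D} holds at $y$. If \eqref{D} holds at $y$, then so does \eqref{CK}, for all $x,s,t$.
\end{lemma}

\begin{proof}
Let $U$ be a compact neighborhood of $y$ with $\mu(U)<\infty$. By uniform continuity,
\[
\frac{\mu^U_h(A_n)}{\mu(A_n)}\le\int_U\frac{P_h(z,A_n)}{\mu(A_n)}\,\mu(dz)\longrightarrow\int_Up_h(z,y)\,\mu(dz).
\]
This gives the first claim. For the second, let $a(s)$ be the right side of \eqref{CK}, that is, $a(s)=\EE_x(p_s(X_{t-s},y))$. By the Markov property and (F3), $a(s)\le a(s')\le p_t(x,y)$ for $s<s'<t$. By \eqref{D} and continuity, $\liminf_{s\to0}a(s)\ge p_t(x,y)$. So $a$ is constant and equal to $p_t(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{(1) implies (2).} Let $p_t(x,y)>0$ and $A_n\to y$, and write $\QQ_n=\PP^t_{x,A_n}$. Condition \eqref{T} holds by Lemma \ref{compare} and (F4). For $r<t$, the density of $\QQ_n$ with respect to $\PP_x$ on $\F_r$ is $P_{t-r}(X_r,A_n)/P_t(x,A_n)$. It converges pointwise to the right side of \eqref{LAC}. That limit has mean one by \eqref{CK}, which is either assumed or supplied by Lemma \ref{autoCK}. By Scheff\'e's lemma, $\QQ_n|_{\F_r}$ converges in total variation.

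Give $S$ an equivalent complete metric, and give $D_t$ a complete Skorohod metric dominated by the uniform distance. On $\Lambda^U_h$, the distance between $X$ and $X^{t-h}$ is at most $\operatorname{diam}U$. The Prohorov distance between $\QQ_n$ and the $\QQ_n$-law of $X^{t-h}$ is therefore at most
\[
\operatorname{diam}U+1-\QQ_n(\Lambda^U_h).
\]
The laws of $X^{t-h}$ converge in total variation. By \eqref{T}, the sequence $(\QQ_n)$ is thus Cauchy, and has a weak limit $\QQ$.

For all but countably many $r<t$, stopping at $r$ is $\QQ$-almost surely continuous, so $\QQ|_{\F_r}$ is the limit in total variation found above. By restriction, the same is true for every $r<t$. This proves \eqref{LAC}. It also gives, for $t-h<r<t$,
\[
\QQ(X_s\in U\text{ for all }s\in[t-h,r])\ge\liminf_n\QQ_n(\Lambda^U_h).
\]
Letting $r\uparrow t$ and then $h\to0$, we find that $X_{t-}\in U$ almost surely, for every $U$. Hence $X_{t-}=y$. Evaluation at $t$ is continuous on $D_t$, so also $X_t=y$. These properties determine $\QQ$, which therefore does not depend on $(A_n)$.

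\emph{(2) implies (3).} For some $x$, the open set $\{t:p_t(x,y)>0\}$ is nonempty. Choose $t$ in it by (F5), and recall that weakly convergent sequences are tight.

\emph{(3) implies (1).} If \eqref{T} failed for $\nu=\delta_x$, there would be $U$, $\eta>0$ and sets $A_n\subset B_{1/n}(y)$ with $\PP^t_{x,A_n}(\Lambda^U_{1/n})<1-\eta$. This contradicts Lemma \ref{tight}. So \eqref{T} holds, and Lemma \ref{compare} gives \eqref{A}.

\emph{Continuity and disintegration.} Let $y_n\to y$ in $O$. Choose $A_n\subset B_{1/n}(y_n)$ such that $\PP^t_{x,A_n}$ is within $1/n$ of $\PP^t_{x,y_n}$ in the Prohorov metric. Since $A_n\to y$, we get $\PP^t_{x,y_n}\to\PP^t_{x,y}$. For $H\in b\F_r$ with $r<t$, formula \eqref{dis} follows from the Markov property, Fubini's theorem and \eqref{LAC}. It extends to $\F_{t-}$ by a monotone class argument, and to $\F_t$ because $X_t=X_{t-}$ almost surely under all the laws involved.
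\end{proof}

\begin{proof}[Proof of Corollary \ref{joint}]
Let $(x_n,t_n,y_n)\to(x,t,y)$ in the given set. By the approximation just used, it suffices to show that $\QQ_n=\PP^{t_n}_{x_n,A_n}$ converges to $\PP^t_{x,y}$ on $D_\infty$ whenever $A_n\to y$.

Fix $r<t$. The Feller property gives $\PP_{x_n}\to\PP_x$ weakly \cite[Theorem 4.2.5]{EK}. By (Hj),
\[
\frac{P_{t_n-r}(z,A_n)}{P_{t_n}(x_n,A_n)}\longrightarrow\frac{p_{t-r}(z,y)}{p_t(x,y)}\quad\text{locally uniformly in }z.
\]
Hence $\QQ_n(H(X^r)\chi(X_r))\to\EE^t_{x,y}(H(X^r)\chi(X_r))$ for bounded continuous $H$ and $\chi\in C_c(S)$. All the measures have mass one, so we may remove $\chi$. Thus the laws of $X^r$ converge weakly.

The lower bound in \eqref{sandwich}, together with (Hj) and \eqref{A}, gives
\[
\lim_{h\to0}\liminf_n\QQ_n(X_s\in U\text{ for all }s\ge t_n-h)=1
\]
for every compact neighborhood $U$ of $y$. On this event, for large $n$, the path is within $\operatorname{diam}U$ of $X^{t-h/2}$ in the uniform distance. Under $\PP^t_{x,y}$ we have $X^r\to X$ uniformly as $r\uparrow t$. The result follows from \cite[Theorem 3.2]{Bi}.
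\end{proof}

\section{The pointwise criterion}\label{sec:pointwise}

Part (1) of Theorem \ref{pointwise} follows from Lemmas \ref{tight}, \ref{compare} and \ref{autoCK}, in that order. For part (2) we must turn information at single times and single points into a maximal inequality. Uniformity in space will come from weak convergence in $C(K)$, as in the classical proof that pointwise continuity of a Feller semigroup implies strong continuity. Uniformity in time will come from a last exit decomposition.

\begin{proof}[Proof of Theorem \ref{pointwise}(2)]
By \eqref{D}, every point of $K$ is reachable. By compactness, there are $x_i$ and $t_i$ such that $\sum_{i=1}^mp_{t_i}(x_i,\cdot)>0$ on $K$. Fix $0<t<\min_it_i$ and put
\[
\nu=\frac1m\sum_iP_{t_i-t}(x_i,\cdot),\qquad\pi_s=\frac1m\sum_ip_{t_i-t+s}(x_i,\cdot).
\]
Then $\pi_s$ is a jointly continuous density of $X_s$ under $\PP_\nu$. There are $c_0>0$ and $h_0\in(0,t/2)$ such that $\pi\ge c_0$ on $[t-h_0,t]\times K$. In particular $\mu(K)<\infty$.

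By Lemma \ref{compare}, it suffices to prove \eqref{T} for this $\nu$ and all small $U$. We may therefore assume that $U\subset K$ satisfies \eqref{J}. Choose a continuous $g:S\to[0,1]$ that equals $1$ near $y$ and vanishes off $U$. Fix $\eta\in(0,1)$.

\emph{A test function for the reversed process.} For $0<u<s$ and $\pi_s(w)>0$, let
\[
R_u(s,w;dz)=\frac{\pi_{s-u}(z)\,p_u(z,w)}{\pi_s(w)}\,\mu(dz),\qquad g_u(s,w)=\int g(z)\,R_u(s,w;dz).
\]
By (F3), $R_u$ has mass at most one. The function $g_u(s,w)$ is jointly continuous, and
\[
g_u(s,X_s)=\EE_\nu\big(g(X_{s-u})\mid\F^s\big)\quad\text{almost surely.}
\]
For $w\in K$, condition \eqref{D} and the continuity of $\pi$ show that the mass which $R_u(t,w;\cdot)$ gives to any neighborhood of $w$ tends to $1$ as $u\to0$. Hence $g_u(t,w)\to g(w)$.

The functions $n\int_{1/n}^{2/n}g_u(t,\cdot)\,du$ are thus continuous, bounded by one, and converge pointwise to $g$ on $K$. So they converge weakly in $C(K)$. By Mazur's theorem, some convex combination is uniformly close to $g$. In other words, there is a probability density $\kappa$, which is a step function with compact support in $(0,t/2)$, such that
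\[
v(s,w)=\int\kappa(u)\,g_u(s,w)\,du
\]
satisfies $|v(t,\cdot)-g|<\eta$ on $K$. The function $v$ takes values in $[0,1]$ and is continuous on a neighborhood of $[t-h_0,t]\times K$. After decreasing $h_0$,
\begin{equation}\label{close}
|v(s,w)-g(w)|<\eta\qquad\text{on }[t-h_0,t]\times K.
\end{equation}
Put $V_s=\int\kappa(u)g(X_{s-u})\,du$. Then $0\le V_s\le1$ and
\begin{equation}\label{lip}
v(s,X_s)=\EE_\nu(V_s\mid\F^s),\qquad|V_s-V_{s'}|\le C_\kappa|s-s'|,
\end{equation}
where $C_\kappa$ is the total variation of $\kappa$.

\emph{The last exit from $U$.} Let $h\le h_0$ and $A\subset\{g=1\}$, and write $\QQ=\PP_\nu(\,\cdot\mid X_t\in A)$. Let $\Gamma_n$ be the event that $X\notin U$ at one of the times $t-hj2^{-n}$, $0\le j\le2^n$. On $\Gamma_n$, let $L_n$ be the last such time. For each time $s$ of the grid, $\Gamma_n\cap\{L_n=s,\ X_t\in A\}\in\F^s$. By \eqref{lip} and \eqref{close},
\begin{equation}\label{stop}
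\begin{split}
\QQ\big(1-v(L_n,X_{L_n});\Gamma_n\big)&=\QQ(1-V_{L_n};\Gamma_n)\le\QQ(1-V_t)+C_\kappa h\\
&=\QQ\big(1-v(t,X_t)\big)+C_\kappa h\le\eta+C_\kappa h.
\end{split}
\end{equation}
Since $U$ is closed and paths are right continuous, $\Gamma_n$ increases to the complement $\Gamma$ of $\Lambda^U_h$. On $\Gamma$, the times $L_n$ increase to $L=\sup\{s\le t:X_s\notin U\}$. Under $\QQ$ we have $X_t\in U$, so $X_L\in U$ and $L_n<L$. Therefore $X_{L_n}\to X_{L-}$ and $g(X_{L-})=0$. If $X_{L-}\in K$, then \eqref{close} gives $\lim_nv(L_n,X_{L_n})\le\eta$. Fatou's lemma in \eqref{stop} now yields
\begin{equation}\label{short}
(1-\eta)\,\QQ(\Gamma,\ X_{L-}\in K)\le\eta+C_\kappa h.
\end{equation}

\emph{Long jumps.} If $X_{L-}\notin K$, the path jumps from outside $K$ into $U$ during $(t-h,t]$. By (Hj) and Scheff\'e's lemma, $P_s$ maps bounded Borel functions to continuous ones, so $X$ is strong Markov. Apply the strong Markov property at the jump times, and then \eqref{J} with $f(s,w)=\mathbf 1_{(t-h,t]}(s)P_{t-s}(w,A)$. Using $\pi_s\ge c_0$ on $U$, we obtain
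\[
\PP_\nu(\Gamma,\ X_{L-}\notin K,\ X_t\in A)\le C\int_{t-h}^t\int_UP_{t-s}(w,A)\,\mu(dw)\,ds\le\frac{Ch}{c_0}\,\PP_\nu(X_t\in A).
\]
Together with \eqref{short}, this gives
\[
\QQ(\Gamma)\le\frac{\eta+C_\kappa h}{1-\eta}+\frac{Ch}{c_0},
\]
uniformly in $A\subset\{g=1\}$. Letting $h\to0$ and then $\eta\to0$ proves \eqref{T}.
\end{proof}

\section{Bridges to quasi-every endpoint}\label{sec:quasi}

We now prove Theorem \ref{quasi}. For $H\in b\F_r$ and $\chi\in C_c(S)$, define
\begin{equation}\label{Psi}
\Psi(s,w)=\frac{\EE_x\big(H\chi(X_r)\,p_{s-r}(X_r,w)\big)}{p_s(x,w)},\qquad(s,w)\in\mathscr P,\ s>r.
\end{equation}
This function is continuous by (Hj) and bounded by (F3). Moreover, $\Psi(s,X_s)=\EE_x(H\chi(X_r)\mid\F^s)$ almost surely.

To identify a pre-bridge, it is enough to check \eqref{LAC} for a dense set of times $r$. Indeed, suppose a probability law satisfies it at time $r'$, and let $r<r'$. By (F3), its density on $\F_r$ is at most the right side of \eqref{LAC}, whose mean is at most one. So the two are equal. In particular, for each fixed $s$, the conditional law of $X^s$ given $\F^s$ is almost surely the pre-bridge to $(s,X_s)$.

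\begin{proof}[Proof of Theorem \ref{quasi}(1)]
For $j\ge1$, choose a compact set $\mathscr C_j\subset D_\infty$ with $\PP_x(X\notin\mathscr C_j)\le\eps4^{-j}$. Let $\mathscr K_j$ be the closure of $\{\omega^s:\omega\in\mathscr C_j,\ s\le T\}$. It is compact, because stopping enlarges neither the range of a path nor its Skorohod modulus. Let $F$ be the set of $(s,w)\in\mathscr P$, $s\le T$, for which the pre-bridge exists and
\begin{equation}\label{nest}
\QQ^s_w(X\notin\mathscr K_j)\le2^{-j}\quad\text{for all }j.
\end{equation}

Suppose that $(s_n,w_n)\in F$ converges to $(s,w)\in\mathscr P$. By \eqref{nest}, the laws $\QQ^{s_n}_{w_n}$ are tight. Let $\QQ$ be a limit point, let $r<s$ be a time at which $\QQ$ has no fixed discontinuity, and let $H$ be a bounded continuous function of $X^r$. Then
\[
\QQ(H\chi(X_r))=\lim_n\Psi(s_n,w_n)=\Psi(s,w).
\]
Letting $\chi\uparrow1$ gives \eqref{LAC} at time $r$. Also $X_u=w$ $\QQ$-almost surely for a dense set of $u>s$, and hence for all $u\ge s$. So $\QQ=\QQ^s_w$. The bounds \eqref{nest} pass to the limit by the portmanteau theorem. Thus $F$ is closed in $\mathscr P$, and the pre-bridges are weakly continuous on $F$.

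For rational $s\in(0,T]$ we have, almost surely,
\[
\QQ^s_{X_s}(X\notin\mathscr K_j)\le M^j_s:=\PP_x(X\notin\mathscr C_j\mid\F^s).
\]
Doob's inequality for the reversed martingale $M^j$ gives $\PP_x(\sup_sM^j_s>2^{-j})\le\eps2^{-j}$. Hence, with probability at least $1-\eps$, $(s,X_s)\in F$ for all rational $s\in(0,T]$. On this event, $(s,X_s)$ and $(s,X_{s-})$ are limits of points of $F$ for every $s\in(0,T)$. They belong to $F$ whenever they belong to $\mathscr P$.
\end{proof}

The second part uses the dyadic approximation of backward optional times from the proof of \cite[Theorem 2]{CU}. The continuity of \eqref{Psi} takes the place of weak continuity.

\begin{proof}[Proof of Theorem \ref{quasi}(2)]
Fix $T,\eps$ and $F$ as above. Let $N$ be the Borel set of points of $F$ whose pre-bridge is not pinned. It suffices to show that, almost surely, $(s,X_{s-})\notin N$ for all $s\in(0,T]$, since we may then let $\eps\to0$ and $T\to\infty$.

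Suppose this fails. Let $(\mathscr G_u)$ be the usual augmentation of the filtration $(\F^{(T-u)^+})$. The process $(T-u,X_{(T-u)-})$, $0\le u<T$, is adapted to it and right continuous, hence optional. By the optional section theorem \cite[IV.84]{DM}, there is a stopping time $\sigma$ with $\PP_x(\sigma<T)>0$ such that $L=T-\sigma$ satisfies $(L,X_{L-})\in N$ on $\{\sigma<T\}$.

Let $L_n$ be the largest multiple of $2^{-n}$ strictly below $L$, and let $\Gamma\in\mathscr G_\sigma$ be contained in $\{\sigma<T\}$. The event $\Gamma\cap\{L_n=d\}$ lies in $\mathscr G_{(T-d)-}$, and hence in the completion of $\F^d$. Summing over $d>r$ gives
\[
\EE_x\big(H\chi(X_r);\ \Gamma,\ L_n>r\big)=\EE_x\big(\Psi(L_n,X_{L_n});\ \Gamma,\ L_n>r\big).
\]
We have $(L_n,X_{L_n})\to(L,X_{L-})\in\mathscr P$. Letting $n\to\infty$ and then $\chi\uparrow1$ gives
\[
\EE_x(H;\ \Gamma,\ L>r)=\EE_x\big(\QQ^L_{X_{L-}}(H);\ \Gamma,\ L>r\big).
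\]
So on $\{\sigma<T\}$, the conditional law of $(X_s)_{s<L}$ given $\mathscr G_\sigma$ is the one it has under $\QQ^L_{X_{L-}}$. The variables $L$ and $X_{L-}$ are $\mathscr G_\sigma$-measurable, and $X_s\to X_{L-}$ as $s\uparrow L$. This conditional law is therefore almost surely pinned, which contradicts $(L,X_{L-})\in N$.
\end{proof}

\section*{Appendix: The auxiliary diffusion}

We prove Lemma \ref{aux}. Let $Y^a$, $a\in\RR$, be the solutions started at $a$ and driven by the same $W$. For $a<b$, the difference $\Delta=Y^b-Y^a$ is nonnegative and satisfies $\Delta'\le-\Delta^3/4$. So it is nonincreasing, and $\Delta_s\le\sqrt{2/s}$. The monotone limits $Y^{\pm\infty}_s$ are therefore finite for $s>0$, and are locally uniform on $(0,\infty)$. By comparison with $Y^a$, they tend to $\pm\infty$ as $s\to0$. Since $a\mapsto Y^a_s$ is continuous on $[-\infty,\infty]$, we obtain a Feller semigroup $(T_s)$ with continuous paths on this interval.

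The semigroup is symmetric in $L^2(m)$. We use one published result: the diffusion semigroup with invariant density proportional to $e^{-|a|^\alpha}$ is ultracontractive for $\alpha>2$ \cite{KKR}. After rescaling, this says that each $T_s$, $s>0$, is bounded from $L^2(m)$ to $L^\infty(m)$.

In particular $T_s$ is Hilbert--Schmidt. There is thus an orthonormal basis with $T_s\varphi_k=e^{-\lambda_ks}\varphi_k$, and for all $s>0$,
\[
\sum_ke^{-\lambda_ks}<\infty,\qquad\|\varphi_k\|_\infty\le C_se^{\lambda_ks}.
\]
Approximating $\varphi_k$ in $L^2(m)$ by continuous functions and applying $T_1$ shows that it has a continuous version on $[-\infty,\infty]$. The series
\[
q_s(a,b)=\sum_ke^{-\lambda_ks}\varphi_k(a)\varphi_k(b)
\]
converges uniformly for $s$ bounded away from $0$. It is symmetric and jointly continuous. It is a transition density from almost every $a$, and hence from every $a$ by the Feller property.

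By symmetry and continuity,
\[
q_s(\infty,a)=q_s(a,\infty)=\lim_{R\to\infty}\frac{\PP(Y^a_s\ge R)}{m([R,\infty])},
\]
which is nondecreasing in $a$. Integrating over $[R,\infty]$ gives
\begin{equation}\label{mono}
q_s(\infty,R)\le\frac{\PP(Y^\infty_s\ge R)}{m([R,\infty])}\le q_s(\infty,\infty),\qquad R\in\RR.
\end{equation}
The first inequality gives the upper bound of the lemma; the case $a=-\infty$ follows by continuity.

For the lower bound, put $b=1/(4\sqrt s)$. For small $s$, the event $\sup_{r\le s}|W_r|\le b/8$ has probability at least $1/2$. On it, $Y^b\le9b/8$ for as long as $Y^b$ stays positive in $[0,s]$. The drift accumulated during that time is at most $(9b/8)^3s<b/8$ in absolute value. So $Y^b\ge3b/4$ throughout $[0,s]$, and $\PP(Y^\infty_s\ge b/2)\ge1/2$. Since $m([R,\infty])\le Ce^{-R^4/2}$ for $R\ge1$, the second inequality in \eqref{mono} with $R=b/2$ gives $q_s(\infty,\infty)\ge ce^{c/s^2}$.\qed

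\end{document}
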